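\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{Hierarchical maximum entropy principle and sharp bounds on\\
the photon statistics of Bose-Einstein condensed light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The hierarchical maximum entropy principle is applied to bosons with an
arbitrary spectrum that exchange excitations with an inhomogeneous reservoir.
The size of the reservoir and the number of excitations may both fluctuate, and
a mean-field repulsion is allowed. The ratio $\pi_{n-1}/\pi_n$ of consecutive
occupation probabilities of any mode is shown to be convex in $n$. As a result,
the mean and the variance confine all higher degrees of coherence between those
of two explicit distributions, for every system size and temperature. For light
in a dye microcavity, the upper distribution has the Scully-Lamb form known from
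laser theory and is a limit of the usual single-mode condensate distribution.
The lower one is realized by two modes and one molecule. The bounds extend to
degenerate levels and are both attained in the macroscopic limit. A necessary
and sufficient condition for the truncated Gaussian law of the single-mode theory
to hold in a multimode cavity is found.
\end{abstract}
\maketitle

\section{Introduction}

Superstatistics \cite{BeckCohen} and generalized superstatistics
\cite{Sobyanin2011} describe systems whose dynamics splits into levels with
widely separated time scales. Sob'yanin proposed finding the distributions of
such a system by maximizing the entropy level by level, starting from the
fastest \cite{Sobyanin2012}. He applied this hierarchical maximum entropy
principle to Bose-Einstein condensation (BEC) of light in a dye microcavity
\cite{Klaers2010}. For one mode that shares $X$ excitations with $M$ identical
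molecules, the principle reproduces the stationary solution of the master
equation \cite{Klaers2012}. This solution describes a crossover between grand
canonical and canonical fluctuations, which was later observed
\cite{Schmitt2014}.

Reference~\cite{Sobyanin2012} left open the effects of polarization degeneracy
and of fluctuations of $M$ and $X$. Polarization and the excited cavity modes
were included in Ref.~\cite{Sobyanin2013}, still for identical molecules and
fixed $M$ and $X$. That theory expresses the probabilities through recursively
computed sums and gives one parameter-free relation, between the degrees of
second-order coherence of the polarized and whole condensates. The recent
free-energy theory of the crossover \cite{Weitz2026} uses one nondegenerate
mode and leads to a truncated Gaussian law. For the canonical ideal gas without
a reservoir, rigorous asymptotic results are available
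\cite{ChatterjeeDiaconis,Vogel,DeuchertLi}, and an analogy with the laser has
been used to construct approximate distributions \cite{Kocharovsky}. Moment
bounds are also known when the logarithm of the photon distribution is assumed
to be a low-order polynomial \cite{Lettau}.

These works do not tell us which photon statistics are possible when the cavity
and the dye are arbitrary, or how far the single-mode result can then be from
the truth. The aim here is to answer these questions by exact inequalities. I
prove that, at a given mean and variance, every degree of coherence of order
three or higher is at most that of a distribution of the Scully-Lamb form
\cite{ScullyLamb} and at least that of a truncated geometric distribution. The
bounds contain no parameters of the dye or of the other modes, and they allow
$M$ and $X$ to fluctuate.

Two tools are borrowed. Ratios of consecutive probabilities are known in
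queueing theory as equilibrium rates, and Shanthikumar and Yao showed that
convolution of distributions on the nonnegative integers preserves their being
nondecreasing and convex \cite{ShanthikumarYao}. I need a version for two-sided
and truncated sequences and prove it directly. Comparing moments by counting
sign changes is a classical method \cite{KarlinNovikoff,Denuit}. The lower bound
uses only log-concavity and is of a type familiar from log-concave moment
problems \cite{Eskenazis,Chen}. The upper bound does not follow from
log-concavity and, to my knowledge, is new.

Section~II derives the maximum entropy distribution, its convexity property, and
the bounds. Section~III applies them to light, shows when they are attained, and
treats the macroscopic limit. Section~IV contains a summary.

\section{Hierarchical maximum entropy}

Consider bosonic modes with energies $\varepsilon_j$ at an inverse temperature
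$\beta$. Put $x_j=e^{-\beta\varepsilon_j}$ and assume $\sum x_j<\infty$. The
occupation numbers are $n_j$, their sum is $N$, and the interaction energy is
$UN^2/2$ with $U\geqslant0$. The modes exchange excitations with cells, each of
which has a ground and an excited manifold of states. Finitely many cells,
labeled by $\alpha$, are fixed and may all be different. In addition, mobile
cells may be exchanged with the surroundings. If $K$ cells are excited, the
number of excitations is $X=N+K$.

\subsection{Levels of dynamics}

At each level we maximize the entropy minus the constraints multiplied by their
Lagrange multipliers. Let $i$ label the states of the level, and let $\ln Z_i$
be the maximum already reached over the faster levels in state $i$, including
the constraint terms that depend on $i$. With $Z=\sum Z_i$, the function to be
maximized over normalized $p_i$ is
\[
-\sum p_i\ln p_i+\sum p_i\ln Z_i=\ln Z-\sum p_i\ln\frac{p_i}{Z_i/Z}.
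\]
The last sum is nonnegative and vanishes only for $p_i=Z_i/Z$. This is
therefore the unique maximum, and $\ln Z$ is passed on to the next level.

The first level is thermalization inside a cell. The mean energy constraint
gives canonical distributions on the two manifolds, with partition functions
$Z_{\alpha0}$ and $Z_{\alpha1}$. Write $y_\alpha=Z_{\alpha1}/Z_{\alpha0}$.

The second level is the subsystem of all cells at a given $K$. A state with
$M_0$ ground-state and $M_1$ excited mobile cells, which are indistinguishable,
has the weight $e^{-\mu(M_0+M_1)}Z_0^{M_0}Z_1^{M_1}/(M_0!M_1!)$. Here $Z_0$ and
$Z_1$ refer to one mobile cell, and $\mu$ is the multiplier for the mean number
of such cells. Up to a constant factor, the partition function $e_K$ of the
subsystem is then given by
\begin{equation}
\label{eK}
\sum_{K\geqslant0}e_Kz^K=e^{\gamma z}\prod_\alpha(1+y_\alpha z),
\end{equation}
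where $\gamma=e^{-\mu}Z_1$. A constant number of cells corresponds to
$\gamma=0$.

The third level is the exchange of excitations at a given $X$. It assigns to a
set of occupation numbers the weight
$e_{X-N}e^{-\beta UN^2/2}\prod x_j^{n_j}$.

The fourth level is the slow fluctuation of $X$. Constraints on its mean and
mean square add the factor
\begin{equation}
\label{W}
W_X=e^{-\kappa_1X-\kappa_2X^2}.
\end{equation}
We assume $\kappa_2\geqslant0$, where $\kappa_2=0$ is the grand canonical case.
We also allow $W$ to be the indicator of a single integer, which fixes $X$. The
joint distribution of the occupation numbers, assumed normalizable, is
proportional to $D_N\prod x_j^{n_j}$, where
\begin{equation}
\label{D}
D_N=e^{-\beta UN^2/2}\sum_{K\geqslant0}e_KW_{N+K}.
\end{equation}

Choose for observation $d\geqslant1$ modes with a common factor $x$, and let $n$
be their total occupation. Summation over the other modes yields its
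distribution,
\begin{equation}
\label{pi}
\pi_n=G_nu_n,\qquad u_n\propto x^n\sum_{k\geqslant0}h_kD_{n+k},
\end{equation}
where
\[
G_n=\binom{n+d-1}{n},\qquad
\sum_{k\geqslant0}h_kz^k={\prod_j}'\frac1{1-x_jz}.
\]
A prime means that the observed modes are omitted.

\subsection{Convexity}

Call a nonnegative sequence $u_n$ on the integers admissible if its support is
an interval on which
\[
t_n=u_{n-1}/u_n
\]
is nondecreasing and convex. Put $t_n=0$ below the support and $t_n=\infty$
above it. Then $t_{n-1}+t_{n+1}\geqslant2t_n$ whenever $t_n$ is finite.

The sequence \eqref{W}, the sequence $e^{-\beta Un^2/2}$, and the indicators of
a point and of a half-line $n\leqslant J$ are admissible. Shifting a sequence or
multiplying it by a geometric sequence preserves admissibility. A nonzero
termwise product of admissible sequences is also admissible, because a product
of nonnegative nondecreasing convex functions is again such a function. We need
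two further operations.

The first is the addition of a cell, $u_n\mapsto u_n+yu_{n+1}$. After
multiplication by $y^n$ and a shift, it takes the form $v_n=u_n+u_{n-1}$. On the
support of $v$, the ratio $T_n=v_{n-1}/v_n$ is
\[
T_n=\Phi(t_{n-1},t_n),\qquad\Phi(t',t)=(1+t')\frac{t}{1+t},
\]
with $\Phi(t',\infty)=1+t'$. The function $\Phi$ is nondecreasing in $t'$ for
$t\geqslant0$, and in $t\geqslant0$ for $t'\geqslant0$. Hence $T_n$ is
nondecreasing.

Let $n-1$ and $n+1$ belong to the support of $v$. Then $t_n$ is finite. Put
$\delta=t_n-t_{n-1}\geqslant0$ and
\[
\varphi(t)=\Phi(t-\delta,t)=t-\frac{\delta\,t}{1+t}.
\]
Convexity gives $t_{n-2}\geqslant t_{n-1}-\delta$ and
$t_{n+1}\geqslant t_n+\delta$, so that
\[
T_{n-1}\geqslant\varphi(t_n-\delta),\quad T_n=\varphi(t_n),\quad
T_{n+1}\geqslant\varphi(t_n+\delta).
\]
Since $\varphi$ is convex for $t\geqslant0$, we get
$T_{n-1}+T_{n+1}\geqslant2T_n$, and $v$ is admissible.

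The second operation is the addition of an unobserved mode,
$u_n\mapsto\sum_{k\geqslant0}x_j^ku_{n+k}$. We apply it only when the support
has a largest point $n_*$. After multiplication by $x_j^n$, it takes the form
$v_n=\sum_{m\geqslant n}u_m$. Define
\[
w_n=\frac{v_{n-1}}{v_n}-1=\frac{u_{n-1}}{v_n},\qquad n\leqslant n_*,
\]
and $w_{n_*+1}=\infty$. Either $u_{n-1}=0$ and $w_n=0$, or
$w_n^{-1}=\sum_{k\geqslant0}(t_nt_{n+1}\cdots t_{n+k})^{-1}$. Hence $w_n$ is
nondecreasing. From $v_n=u_n+v_{n+1}$ we have, on the support of $u$,
\begin{equation}
\label{tw}
t_n=w_n(1+w_{n+1}^{-1}).
\end{equation}

Suppose that $w$ is not convex, and take the largest $n<n_*$ with
$w_{n-1}+w_{n+1}<2w_n$. With $\delta=w_{n+1}-w_n\geqslant0$, we have
\[
w_{n-1}<w_n-\delta,\qquad w_{n+2}\geqslant w_{n+1}+\delta.
\]
In particular, $w_n>0$, so Eq.~\eqref{tw} applies at $n-1$, $n$, and $n+1$. In
terms of $\psi(w)=(w-\delta)(1+w^{-1})$, it gives
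\[
t_{n-1}<\psi(w_n),\quad t_n=\psi(w_n+\delta),\quad
t_{n+1}\leqslant\psi(w_n+2\delta).
\]
The function $\psi$ is concave for $w>0$. Therefore $t_{n-1}+t_{n+1}<2t_n$,
which contradicts the admissibility of $u$. So $v$ is admissible.

Now return to Eq.~\eqref{pi}. Cut $W_X$ off at $X\leqslant J$, keep at most $J$
unobserved modes, and replace $e^{\gamma z}$ in Eq.~\eqref{eK} by
$(1+\gamma z/J)^J$. Equations \eqref{D} and \eqref{pi}, read for all integers,
then build $u$ from $W$ by finitely many of the above operations. As
$J\to\infty$, each unnormalized $u_n$ with $n\geqslant0$ increases to its exact
value, and the inequalities between the ratios pass to the limit.

Thus, \emph{the support of $\pi$ is an interval, and at its points
$n\geqslant1$}
\begin{equation}
\label{convex}
t_n=\frac{n+d-1}{n}\,\frac{\pi_{n-1}}{\pi_n}
\ \text{\emph{is nondecreasing and convex.}}
\end{equation}
In particular, $u_n$ is log-concave. Being summable, it decays at least
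exponentially, so all moments of $\pi$ are finite.

\subsection{Extremal distributions}

Write $(a)_+=\max\{a,0\}$ and define two families of distributions on
$n\geqslant0$. The upper family is
\begin{equation}
\label{plus}
\pi_n^+\propto G_n\frac{\nu^n}{\Gamma(n+c)}\quad\text{for }n+c>0,
\end{equation}
and $\pi_n^+=0$ otherwise, with $\nu>0$ and real $c$. Its ratio is
$t_n^+=(n+c-1)_+/\nu$. The lower family is
\begin{equation}
\label{minus}
\pi_n^-\propto G_n\zeta^n\min\{1,(L-n)_+\},
\end{equation}
with $\zeta>0$ and $L>1$. Both have property \eqref{convex}. We show that each
family contains a member with the same mean $\bar n>0$ and variance $V$ as
$\pi$.

The variance is at least $V_{\min}$, the variance of the distribution with mean
$\bar n$ on two adjacent integers. It is at most
$V_{\max}=\bar n+\bar n^2/d$, the variance of the negative binomial distribution
$\pi_n^0\propto G_nq^n$ with mean $\bar n$. The latter fact follows from a known
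argument (see, e.g., Ref.~\cite{Jakimiuk}). If $\pi\neq\pi^0$, log-concavity of
$u_n/q^n$ shows that $\pi_n>\pi_n^0$ exactly on an interval $[l_1,l_2]$, which
is bounded because the means are equal. Then
\[
V-V_{\max}=\sum(n-l_1)(n-l_2)(\pi_n-\pi_n^0)<0.
\]
If $V$ equals $V_{\min}$ or $V_{\max}$, then $\pi$ is determined by $\bar n$,
and we put $\pi^\pm=\pi$. Let now $V_{\min}<V<V_{\max}$.

In the upper family, write $t_n^+=(A+Bn)_+$ with $B>0$. Increasing $A$ increases
the ratios, so the mean decreases strictly and continuously from $\infty$ to
$0$. The given mean thus defines a continuous function $A(B)$. For fixed $A>1$
and $B\to0$, the distribution tends with its moments to the negative binomial
one with parameter $1/A$. Hence $A(B)\to1/q$, and the variance tends to
$V_{\max}$. Beyond the two lowest points of the support, the successive ratios
are at least $B,2B,\ldots$, while $G_{n+1}/G_n\leqslant d$. As $B\to\infty$,
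only these two points survive, and the variance tends to $V_{\min}$. By
continuity, it equals $V$ for some $B$.

In the lower family, put $m=\lfloor\bar n\rfloor+1$. For $L>m$, the mean
increases with $\zeta$ from $0$ to a value above $\bar n$, which defines a
continuous function $\zeta(L)$. As $L\to\infty$, we similarly get $\zeta\to q$
and the variance $V_{\max}$. As $L\to m$, the mean can remain equal to $\bar n$
only if $\zeta\to\infty$. Then only the points $m-1$ and $m$ survive, and the
variance tends to $V_{\min}$. Again it equals $V$ for some $L$.

From now on, $\pi^\pm$ denote members with mean $\bar n$ and variance $V$, and
$\langle\cdot\rangle_\pm$ denote the corresponding averages.

\subsection{Bounds}

Let $\delta_n$ be either $\pi_n^+-\pi_n$ or $\pi_n-\pi_n^-$. We first show that
$\delta_n$ cannot have the signs $+,-,+,-$ at four points $k_1<k_2<k_3<k_4$.

Suppose that $\pi_n^+-\pi_n$ has these signs. Then $\pi_n^+>0$ for
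$n\geqslant k_1$, so $t_n^+$ is affine for $n>k_1$. The quotient
$r_n=\pi_n/\pi_n^+$ is below $1$ at $k_1$ and $k_3$ and above $1$ at $k_2$ and
$k_4$. Hence there are $i_1<i_2<i_3$, all greater than $k_1$, such that
$r_n>r_{n-1}$ at $i_1$ and $i_3$, and $r_n<r_{n-1}$ at $i_2$. These points lie
in the support of $\pi$. Since $r_{n-1}/r_n=t_n/t_n^+$, the convex sequence
$t_n-t_n^+$ is negative at $i_1$ and $i_3$ but positive at $i_2$. This is
impossible.

Suppose that $\pi_n-\pi_n^-$ has these signs. Then $L>k_4$, so
$\pi_n/\pi_n^-\propto u_n\zeta^{-n}$ for $n\leqslant k_3$. This log-concave
sequence cannot exceed $1$ at $k_1$ and $k_3$ and be less than $1$ at $k_2$.

In both cases, $\sum\delta_nQ(n)=0$ for every polynomial $Q$ of degree at most
two. Unless $\delta_n\equiv0$, it must therefore change sign at least three
times, since otherwise some $Q$ would have the same signs as $\delta_n$. The
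only remaining pattern is $-,+,-,+$. If $l_1<l_2<l_3$ are the last points of the
first three blocks of constant sign, then
\begin{equation}
\label{sign}
\delta_n(n-l_1)(n-l_2)(n-l_3)\geqslant0.
\end{equation}

Let $f(n)$ grow at most polynomially and satisfy $\Delta^3f\geqslant0$ for
$n\geqslant0$, where $\Delta f(n)=f(n+1)-f(n)$. Let $Q$ interpolate $f$ at
$l_1$, $l_2$, and $l_3$. At any other $n$, the difference $f(n)-Q(n)$ equals
$(n-l_1)(n-l_2)(n-l_3)$ times a third divided difference of $f$. This divided
difference is a nonnegative combination of values of $\Delta^3f$. By
Eq.~\eqref{sign}, $\sum\delta_nf(n)=\sum\delta_n[f(n)-Q(n)]\geqslant0$.

Thus, we arrive at the main result. \emph{For every distribution \eqref{pi} and
every $f$ of at most polynomial growth with $\Delta^3f\geqslant0$,}
\begin{equation}
\label{main}
\langle f\rangle_-\leqslant\langle f\rangle\leqslant\langle f\rangle_+.
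\end{equation}
\emph{The distributions $\pi^\pm$ depend only on $\bar n$, $V$, and $d$.}

Since $\Delta^3\binom n3=1$, we may apply Eq.~\eqref{main} to $\binom n3+f$ and
$\binom n3-f$ whenever $|\Delta^3f|\leqslant1$. This gives, for any $f$ with
bounded third differences,
\begin{equation}
\label{stability}
|\langle f\rangle-\langle f\rangle_\pm|\leqslant\sup|\Delta^3f|\,
\Bigl|\Bigl\langle\binom n3\Bigr\rangle-
\Bigl\langle\binom n3\Bigr\rangle_\pm\Bigr|.
\end{equation}
The third moment therefore controls the error made in replacing $\pi$ by either
extremal distribution. If it reaches a bound, then $\pi$ coincides with the
corresponding distribution. It also follows that $\pi^\pm$ are unique, since two
members of one family with the same $\bar n$ and $V$ bound each other.

\section{Bose-Einstein condensation of light}

In a lossless dye microcavity, the bosons are photons and the cells are dye
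molecules. The two manifolds are the rovibrational states of the ground and
first excited electronic levels. Unequal $y_\alpha$ describe inhomogeneous
broadening or a mixture of dyes. Mobile cells describe fluctuations of $M$, and
Eq.~\eqref{W} describes fluctuations of $X$. The polarized condensate
corresponds to $d=1$ and the whole condensate to $d=2$. For $M$ identical fixed
molecules, fixed $X$, and $U=0$, Eq.~\eqref{pi} gives the distributions of
Ref.~\cite{Sobyanin2013}. If there are also no unobserved modes, it becomes
\begin{equation}
\label{single}
\pi_n\propto\frac{G_n(x/y)^n}{(X-n)!\,(M-X+n)!},
\end{equation}
which for $d=1$ is the result of Refs.~\cite{Sobyanin2012,Klaers2012}.

The zero-delay degrees of coherence are
\[
g^{(k)}=\langle n(n-1)\cdots(n-k+1)\rangle/\bar n^k.
\]
Falling factorials have nonnegative third differences, so Eq.~\eqref{main}
yields
\begin{equation}
\label{gk}
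g_-^{(k)}\leqslant g^{(k)}\leqslant g_+^{(k)},\qquad k\geqslant3.
\end{equation}
For a given $d$, the bounds are fixed by the measurable quantities $\bar n$ and
$g^{(2)}$. For $d=1$ and $c\geqslant1$, Eq.~\eqref{plus} is the Scully-Lamb
photon distribution of a laser \cite{ScullyLamb}; the values $c<1$ continue it
to sub-Poissonian variances. \emph{No mode of the cavity can be more strongly
bunched, in any order, than the Scully-Lamb distribution with the same $\bar n$
and $g^{(2)}$.} For example, if $d=1$ and $g^{(2)}=1$, then $\pi^+$ is
Poissonian, and all $g^{(k)}\leqslant1$.

For $d=1$, property \eqref{convex} also gives an inequality that requires no
fitting of $\nu$ and $c$. Suppose that at least two positive photon numbers
occur, and put $m_k=\langle n^k\rangle$. Let $P(n)=n^2-p_1n-p_0$ be orthogonal
to $1$ and $n$ with respect to the weights $\pi_n$, $n\geqslant1$:
\[
p_1=\frac{(1-\pi_0)m_3-m_1m_2}{(1-\pi_0)m_2-m_1^2},\quad
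p_0=\frac{m_2^2-m_1m_3}{(1-\pi_0)m_2-m_1^2}.
\]
The roots of $P$ lie in the interval spanned by the support of these weights.
Interpolate $t_n$ linearly between integers and subtract its chord through the
roots. The remainder has the sign of $P$, so the sum of $P(n)t_n\pi_n$ over the
positive points of the support is nonnegative. Since $t_n\pi_n=\pi_{n-1}$ and
$P>0$ above the support, we get
$\langle P(n+1)\rangle=2m_1+1-p_1-\pi_0p_0\geqslant0$, that is,
\begin{eqnarray}
[1-\pi_0(1+m_1)]m_3&\leqslant&(2m_1+1)[(1-\pi_0)m_2-m_1^2]\nonumber\\
&&+\,m_1m_2-\pi_0m_2^2.
\end{eqnarray}
Equality holds for $\pi^+$. If the mode is never empty, this says that the third
cumulant does not exceed the variance.

Next consider when the bounds \eqref{main} are attained. In Eq.~\eqref{single},
let $X\to\infty$ with $c=M-X+1$ and $\nu=Xx/y$ fixed. The factor
$X!/[(X-n)!X^n]$ is at most $1$ and tends to $1$, so $\pi\to\pi^+$ with all
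moments. The upper bound is therefore sharp for every integer $c$ and every
$\nu$. In this sense the distribution of Ref.~\cite{Sobyanin2012} is extremal
among all cavities and dyes.

For the lower bound, take $U=0$, a fixed $X\geqslant1$, one molecule, and one
unobserved mode with factor $x'$. Then $u_n\propto(x/x')^n(1+y/x')$ for $n<X$,
while $u_X\propto(x/x')^X$. This is exactly $\pi^-$, with
\[
\zeta=x/x',\qquad L=X+x'/(x'+y).
\]
Integer $L$ is obtained by removing the molecule. The lower bound is therefore
attained for all $\zeta$ and $L$. The observed level in this example is the
ground level if $\zeta\geqslant1$.

Now pass to the macroscopic limit, $\bar n\to\infty$ with
$g^{(2)}\to g\in(1,1+1/d)$. Put $c=s^2$ and $\nu=s^2+\theta s$ in
Eq.~\eqref{plus}, and $L=s$ and $\zeta=e^{\theta/s}$ in Eq.~\eqref{minus}. In
the first case,
$\pi_n^+\propto G_n\prod_{i=0}^{n-1}(1+\theta/s)/(1+i/s^2)$. As $s\to\infty$,
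the variable $\xi=n/s$ acquires the densities
\begin{eqnarray}
\label{rhoplus}
\rho_+(\xi)&\propto&\xi^{d-1}e^{\theta\xi-\xi^2/2},\qquad\xi>0,\\
\label{rhominus}
\rho_-(\xi)&\propto&\xi^{d-1}e^{\theta\xi},\qquad0<\xi<1.
\end{eqnarray}
For bounded $\theta$, the tails are uniformly exponentially small, so all
moments converge uniformly.

In each family, $\langle\xi^2\rangle/\langle\xi\rangle^2$ runs from $1+1/d$ to
$1$ as $\theta$ runs from $-\infty$ to $\infty$. It does so strictly
monotonically: two members rescaled to the same mean cross at most twice and so
cannot have the same variance. Let $\theta_\pm$ be the values at which this
ratio equals $g$. Take a rectangle in the variables $(\theta,s/\bar n)$ that is
narrow around $\theta_\pm$ and wide in $s/\bar n$. For large $\bar n$, the
mismatch in $g^{(2)}$ has opposite signs on one pair of opposite sides, and the
mismatch in the mean has opposite signs on the other pair. By the
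Poincar\'e-Miranda theorem and the uniqueness of $\pi^\pm$, the matching
parameters lie in the rectangle.

Thus, \emph{every limit value of $g^{(k)}$ obeys}
\begin{equation}
\label{macro}
\frac{\langle\xi^k\rangle_-}{\langle\xi\rangle_-^k}\leqslant g^{(k)}\leqslant
\frac{\langle\xi^k\rangle_+}{\langle\xi\rangle_+^k},
\end{equation}
\emph{with $\theta=\theta_\pm$, and both bounds are attained for every $g$.}
The last statement follows from the two examples above, since $s^2$ can be
chosen to be an integer.

The interval is narrow. For $d=1$, the single-mode theory places the center of
the crossover at $g=\pi/2$ \cite{Klaers2012,Weitz2026}. There $\theta_+=0$, and
the elementary moments of $\rho_-$ give $\theta_-\approx-1.89$ and
\[
2.99\leqslant g^{(3)}\leqslant\pi.
\]
Log-concavity alone would admit a shifted exponential density, for which
$g^{(3)}=3g-2+2(g-1)^{3/2}\approx3.57$. At $g=4/3$, the interval runs from $2$
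to about $2.09$. Its lower end is the polarized condensate at zero temperature,
whose distribution is uniform \cite{Sobyanin2013}.

Finally, let us find when a given cavity has the law \eqref{rhoplus}, which for
$d=1$ is the truncated Gaussian of the single-mode theory. Take $U=0$ and fixed
$X$, observe $d$ ground modes, and order the other modes so that
$x\geqslant x_1\geqslant x_2\geqslant\cdots$. We use a representation by
independent variables, as was done for the gas without a reservoir in
Ref.~\cite{ChatterjeeDiaconis}. For $0<z<1/x$, let the unobserved $n_j$ be
independent geometric variables with means $b_j=x_jz/(1-x_jz)$. Let $K$ be
independent of them, with probabilities proportional to $e_Kz^K$, and put
$R=X-K-\sum'n_j$. Equation~\eqref{pi} becomes
\[
\pi_n\propto G_n(xz)^n\Pr(R=n).
\]
Choose $z$ so that $\langle R\rangle=db$, where $b=xz/(1-xz)$; this is the grand
canonical fugacity. The variance $\sigma^2$ of $R$ is the effective size of the
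whole reservoir, which includes the dye and the unobserved modes. The crossover
is the regime $\sigma\to\infty$, $\sigma/b\to\lambda\in(0,\infty)$.

Pass to a subsequence on which $b_j/\sigma\to a_j$ for all $j\geqslant1$. Then
$(R-db)/\sigma$ converges in distribution to
\[
Y=a_0Y_0-\sum_{j\geqslant1}a_j(Y_j-1),\qquad
a_0^2=1-\sum_{j\geqslant1}a_j^2,
\]
where $Y_0$ is standard normal, the other $Y_j$ are exponential with unit mean,
and all are independent. Indeed, the first $J$ modes give the first $J$
exponential terms. The remaining terms are geometric, Bernoulli, or limits of
Bernoulli sums. Their third absolute central moments add up to
$O[(1+b_{J+1})\sigma^2]$. In the limit, their scaled characteristic function is
therefore Gaussian up to $O(a_{J+1})$, and $a_{J+1}\to0$ as $J\to\infty$.

The distribution of $R$ is log-concave, being a convolution of log-concave
distributions. Hence it is unimodal, and
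$\Pr(R=n)\leqslant2(1+4\sigma^2)^{-1/2}$ \cite{Bobkov}. Because of the
monotonicity on either side of the maximum, weak convergence implies that
$\sigma\Pr(R=\lfloor\sigma\xi\rfloor)$ converges almost everywhere to the
density $\Lambda(\xi)$ of $Y+d/\lambda$. By dominated convergence, $n/\sigma$
has the limit density
\begin{equation}
\label{rho}
\rho(\xi)\propto\xi^{d-1}e^{-\lambda\xi}\Lambda(\xi),\qquad\xi>0.
\end{equation}

If $a_1=0$, then $\Lambda$ is Gaussian and Eq.~\eqref{rho} has the form
\eqref{rhoplus}. Conversely, suppose that $\Lambda$ is proportional to a
Gaussian for $\xi>0$. Then $a_0>0$, since otherwise
\[
\ln\langle e^{sY}\rangle=\sum_{j\geqslant1}[a_js-\ln(1+a_js)]=o(s^2)
\]
as $s\to\infty$, which excludes a Gaussian tail. For $a_0>0$, the function
$\Lambda$ is analytic and hence Gaussian on the whole line. Its third cumulant,
$-2\sum_{j\geqslant1}a_j^3$, must then vanish, so $a_1=0$.

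Thus, \emph{in the crossover the law \eqref{rhoplus} holds, up to scale, if and
only if $b_1/\sigma\to0$.} For the polarized condensate in a cavity with
polarization degeneracy, $b_1=b$ and $a_1=1/\lambda$. The single-mode law then
fails throughout the crossover.

For the whole condensate in a two-dimensional harmonic trap of frequency
$\Omega$, put $\tau=(\beta\hbar\Omega)^{-1}$. Level $l$ contains $2(l+1)$ modes.
For $1\leqslant l\leqslant\tau$, each has a mean occupation of at least
$b_1(e^{1/\tau}-1)/(e^{l/\tau}-1)\geqslant b_1/(2l)$. It follows that
$\sigma^2\geqslant\frac12b_1^2\ln\tau$. As $\tau\to\infty$, the whole condensate
therefore obeys Eq.~\eqref{rhoplus} with $d=2$ and reaches the upper bound
\eqref{macro}, whatever the dye.

\section{Conclusion}

I have carried the hierarchical maximization of entropy through for a photon gas
with an arbitrary spectrum, a mean-field repulsion, an inhomogeneous dye, and
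fluctuating numbers of molecules and excitations. Adding a molecule or a mode
preserves the convexity of the ratio of consecutive probabilities. This property
confines all higher degrees of coherence between two bounds that depend only on
the mean photon number, the degree of second-order coherence, and the
degeneracy. No large-system approximation is involved.

I have shown that the known single-mode distribution leads to the upper bound
and that the distance of the third moment from this bound controls the error of
the corresponding approximation. In the macroscopic limit, both bounds are
sharp. For the noninteracting gas with a fixed number of excitations, I have
also found exactly when the truncated Gaussian law holds in the crossover.

Some questions remain open. At a finite photon number, the upper bound has been
shown to be sharp only for integer $c$. For $\zeta<1$, the example that attains
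the lower bound is an excited level, so a stronger lower bound may hold for the
ground level; for one macroscopically occupied mode, this concerns
$g^{(2)}>4/3$. Pumping and losses have not been treated dynamically. Since the
bounds need no calibration of the dye, a measured violation would show that the
cavity is outside the whole class of maximum entropy states considered here.

\end{document}
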